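\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\cO{\mathcal{O}}
\def\cK{\mathcal{K}}
\def\CP{\CC\PP^\infty}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal Hilbert schemes]{A maximality criterion for the Hilbert schemes of points of an arbitrary real projective surface}
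\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a real nonsingular projective surface and $n\ge 2$. We prove that the Hilbert scheme $X^{[n]}$ is maximal if and only if $X$ is maximal and complex conjugation acts as $-1$ on $H^2(X(\CC);\ZZ_{(2)})$. Nothing is assumed about the first homology group or about torsion. We also compute the Smith deficiency of the Hilbert square of every maximal surface. Contrary to an earlier claim, there are real Enriques surfaces all of whose Hilbert schemes of points are maximal.
\end{abstract}

\maketitle

\section{Introduction}

For an algebraic variety $Y$ defined over $\RR$, the total $\FF_2$-Betti numbers of the real and complex loci are related by the Smith inequality
$$
\beta_*(Y(\RR))\le \beta_*(Y(\CC)).
$$
When the two sides agree, $Y$ is called \emph{maximal}. Maximal varieties of high dimension are hard to construct, so one wants to know which operations preserve maximality. Symmetric products do, by a theorem of M.~Franz \cite{franz}. V.~Kharlamov and R.~R\u asdeaconu \cite{KR} discovered that Hilbert squares of surfaces need not.

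The main theorem of \cite{KR} concerns a maximal surface $X$ with $H_1(X(\CC);\FF_2)=0$. It says that $X^{[2]}$ is maximal exactly when $X(\RR)$ is connected. Under the same hypothesis on $H_1$, this was extended to all $X^{[n]}$ by L.~Fu \cite{fu} in one direction, and by S.~Billi, L.~Fu, A.~Grossi and V.~Kharlamov \cite{BFGK} in the other. The latter paper asks for a criterion valid for all surfaces. For irregular surfaces without $2$-torsion, \cite{KR} contains a partial answer when $n=2$. Hilbert squares in higher dimensions are studied in \cite{KR2,KR3}.

Here we answer the question for all real projective surfaces and all $n$. Let $c$ be the complex conjugation, $q$ the irregularity of $X$, and $r$ the number of components of $X(\RR)$. Let $T$ be the $2$-primary torsion subgroup of $H_1(X(\CC);\ZZ)$, and put $t=\dim_{\FF_2}T/2T$.

\begin{thm}\label{main}
For a real nonsingular projective surface $X$, the following conditions are equivalent:
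\begin{itemize}
\item[1)] $X^{[n]}$ is maximal for some $n\ge 2$.
\item[2)] $X^{[n]}$ is maximal for every $n\ge 1$.
\item[3)] $X$ is maximal, and $c^*=-\id$ on $H^2(X(\CC);\ZZ_{(2)})$.
\item[4)] $X$ is maximal, $r=1+q+t$, and $c_*=-\id$ on $T$.
\end{itemize}
\end{thm}

If $H_1(X(\CC);\FF_2)=0$, then $q=t=0$, and we recover the results quoted above. For the Hilbert square we can also measure the failure of maximality.

\begin{thm}\label{deficiency}
If $X$ is a maximal real nonsingular projective surface, then $r\ge 1+q+t$ and
$$
\beta_*(X^{[2]}(\CC))-\beta_*(X^{[2]}(\RR))=4(r-1-q-t)+4\dim_{\FF_2}\bigl((1+c_*)T\otimes\FF_2\bigr).
$$
\end{thm}

Theorem \ref{main} has the following consequences.

\begin{cor}\label{pg}
If $h^{2,0}(X)>0$, then $X^{[n]}$ is not maximal for any $n\ge2$.
\end{cor}

\begin{cor}\label{enriques}
Let $X$ be a real Enriques surface and $n\ge 2$. Then $X^{[n]}$ is maximal if and only if $X$ is maximal and $X(\RR)$ has two components. Such surfaces exist.
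\end{cor}

It is asked in \cite{KR} whether a Hilbert scheme of an Enriques surface can carry any maximal real structure. Corollary \ref{enriques} shows that it can. It also contradicts the assertion in \cite[Section 7.1.6]{KR} that the natural real structure on the Hilbert square is never maximal. That assertion uses Betti numbers from \cite[Example 2.5]{square} which need to be corrected; see Remark \ref{correction}.

The main work lies in the implication 3) $\Rightarrow$ 2). Following G.~Ellingsrud and S.~A.~Str\o mme \cite{ES}, A.~Beauville \cite{beau}, E.~Markman \cite{markman} and B.~Totaro \cite{totaro}, we use an expression for the diagonal of $X^{[n]}$ as a Chern class. The idea of combining such expressions with Real $K$-theory to prove maximality is due to Fu \cite{fu}. These arguments decompose the universal sheaf by the K\"unneth formula, which is not possible integrally when $X$ has torsion. We work instead with the space that classifies families of $K$-classes on $X$.

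\begin{thm}\label{mapping}
Suppose that $X$ satisfies condition 3) of Theorem \ref{main}. Let $B$ be the component of $\Map(X(\CC),BU)$ containing the constant maps, with the involution given by conjugation on source and target. Then every class in $H^*(B;\FF_2)$ lifts to equivariant cohomology.
\end{thm}

This theorem applies to moduli spaces of sheaves of higher rank as well; see Corollary \ref{sheaves}.

\medskip
\noindent{\bf Notations and conventions:}
\begin{itemize}
\item[1)] Surfaces are geometrically connected. From now on a real variety and its complex locus are denoted by the same letter, and $F=X(\RR)$. Hilbert schemes carry the real structure induced from $X$.
\item[2)] Coefficients are in $\FF_2$ unless indicated. We abbreviate $\beta_i=\beta_i(X)$ and $\beta_*=\beta_*(X)$, and write $b_i$ for the rational Betti numbers. For an abelian group $H$, we put $H[2]=\{h\in H: 2h=0\}$.
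\item[3)] We put $G=\ZZ/2$ and $H^*_G(\mathrm{pt})=\FF_2[u]$. The $G$-module $\ZZ(j)$ is $\ZZ$ with the action $(-1)^j$. The sign representation is denoted by $\sigma$, so that $S^\sigma$ is the circle with a reflection, while $S^1$ has the trivial action.
\end{itemize}

\section{Preliminaries}

\subsection{Equivariant formality}

We call a $G$-space $Y$ with finite Betti numbers in each degree \emph{formal} if $H^*_G(Y)\to H^*(Y)$ is onto. Equivalently, $G$ acts trivially on $H^*(Y)$, and the Borel spectral sequence $H^*(G;H^*(Y))\Rightarrow H^*_G(Y)$ degenerates at $E_2$. A real projective variety is formal if and only if it is maximal \cite[Chapter III, Proposition 4.16]{tD}. Finite products of formal spaces are formal.

The spaces $S^1$, $S^\sigma$, $\CP$ and $BU$ are formal. For the last two, the lifts are given by the equivariant Chern classes of Real bundles, which satisfy the Whitney formula \cite{kahn}.

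\begin{lem}\label{formal}
A $G$-space $Y$ is formal in each of the following cases:
\begin{itemize}
\item[1)] There is a $G$-map from $Y$ to a formal space which is surjective on cohomology.
\item[2)] Every nonzero class in $H^*(Y)$ has nonzero pull-back under some $G$-map from a formal space.
\end{itemize}
\end{lem}

\begin{proof}
The first case is clear. In the second, the action on $H^*(Y)$ is trivial, and $E_2(Y)=\FF_2[u]\otimes H^*(Y)$ embeds in a product of degenerate spectral sequences. So there is no first nonzero differential.
\end{proof}

\subsection{Integral (co)homology of maximal surfaces}

In this subsection $X$ is maximal. In particular, $F\neq\emptyset$.

\begin{lem}\label{integral}
\begin{itemize}
\item[1)] Every $\alpha\in H^i(X;\ZZ)$ with $c^*\alpha=(-1)^j\alpha$ lifts to a class $\tilde\alpha\in H^i_G(X;\ZZ(j))$. If $m\alpha=0$ with $m$ even, then $m\tilde\alpha=0$.
\item[2)] Classes of order $2$ in $H^i(X;\ZZ)$ are invariant. Every class is the sum of an invariant class and an anti-invariant one.
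\end{itemize}
\end{lem}

\begin{proof}
The sequence $0\to\ZZ(j)\to\ZZ[G]\to\ZZ(j+1)\to0$ gives an exact sequence
$$
H^{i-1}_G(X;\ZZ(j+1))\xrightarrow{\tilde u}H^i_G(X;\ZZ(j))\xrightarrow{\res}H^i(X;\ZZ)\xrightarrow{\tr_{j+1}}H^i_G(X;\ZZ(j+1)).
$$
Here $\tilde u\in H^1(G;\ZZ(1))$ has order $2$ and reduces to $u$, and $\res\circ\tr_j=1+(-1)^jc^*$. In the corresponding sequence modulo $2$, maximality says that the transfer is zero and that multiplication by $u$ is injective. Two facts follow.
\begin{itemize}
\item[(a)] Every class $\tr_j\alpha$ is divisible by $2$.
\item[(b)] A class in $\ker(\res)$ which is divisible by $2$ is zero. Indeed, write it as $\tilde uw$. Reduction modulo $2$ shows that $w$ is divisible by $2$, so $\tilde uw=0$.
\end{itemize}
If $c^*\alpha=(-1)^j\alpha$, then $\tr_{j+1}\alpha=0$ by (a) and (b), so $\alpha$ lifts. The statement about $m\tilde\alpha$ is a case of (b).

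A class of order $2$ is the Bockstein of a mod $2$ class, hence invariant. For arbitrary $\alpha$, write $\tr_j\alpha=2a_j$ for $j=0,1$. Then $\res a_0$ is invariant, $\res a_1$ is anti-invariant, and $\alpha-\res a_0-\res a_1$ is killed by $2$.
\end{proof}

Let $A\subset H_1(X;\ZZ)$ be the image of $H_1(F;\ZZ)$. Let $A'$ be the subgroup generated by the classes of $G$-maps $S^\sigma\to X$. Then $c_*=\id$ on $A$ and $c_*=-\id$ on $A'$.

\begin{lem}\label{loops}
The subgroup $A+A'$ has finite odd index in $H_1(X;\ZZ)$. Every element of order $2$ of $H_1(X;\ZZ)$ lies in $A+(1+c_*)H_1(X;\ZZ)$.
\end{lem}

\begin{proof}
Take a cell decomposition of $X$ in which $F$ is a subcomplex and the other cells are permuted freely. In the $1$-skeleton of $X/c$, choose a spanning forest in which each tree contains exactly one vertex of $F$. Collapse each component of its preimage. This changes neither $F$ nor the $G$-homotopy type, so we may assume that all vertices lie in $F$. By maximality and the Smith exact sequence \cite[Chapter III]{bredon}, every class in $H_*(X)$ is represented by an invariant cellular mod $2$ cycle.

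An invariant mod $2$ one-cycle is a chain in $F$ plus a sum of pairs of conjugate edges. Each pair is the image of a $G$-map $S^\sigma\to X$, and so the chain in $F$ is a mod $2$ cycle. Thus $A+A'$ surjects onto $H_1(X;\FF_2)$, which is the first claim.

An element $w$ of order $2$ is the Bockstein of a class in $H_2(X)$. Represent this class by an invariant cycle, and lift it to an invariant integral chain $D$. Then $w$ is represented by the invariant integral cycle
$$
\tfrac12\partial D=\gamma_F+\gamma+c_*\gamma,
$$
where $\gamma_F$ is a chain in $F$. As all vertices are fixed, $\partial\gamma_F=-2\partial\gamma$. Hence $\gamma_F=\ell+2\gamma'$ for an integral cycle $\ell$ and a chain $\gamma'$, both in $F$. Then $\gamma+\gamma'$ is a cycle, and $w=[\ell]+(1+c_*)[\gamma+\gamma']$.
\end{proof}

\begin{lem}\label{components}
Let $b^c$ be the dimension of the invariant part of $H^2(X;\QQ)$. Then $r=1+q+t+\frac12b^c$. Moreover, conditions 3) and 4) of Theorem \ref{main} are equivalent.
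\end{lem}

\begin{proof}
Maximality gives $\chi(F)=4r-\beta_*$, where $\beta_*=2+4q+b_2+4t$. Since $c^*$ interchanges $H^{i,j}$ and $H^{j,i}$, its trace on odd cohomology is zero. So the Lefschetz formula gives $\chi(F)=2+2b^c-b_2$, and the formula for $r$ follows.

The $2$-primary torsion of $H^2(X;\ZZ)$ is dual to $T$. Therefore 4) says that $c^*=-\id$ on this torsion and on $H^2(X;\QQ)$. This clearly follows from 3). Conversely, it implies that invariant classes in $H^2(X;\ZZ_{(2)})$ are torsion, hence anti-invariant. Lemma \ref{integral}.2) then gives 3).
\end{proof}

\section{Proof of Theorem \ref{deficiency}}

This section is elementary and does not use Theorem \ref{mapping}.

\subsection{The complex locus}

For a manifold $S$ of real dimension $d$, let $\Conf S=(S\times S\setminus\Delta)/\mathfrak S_2$. Let $\omega$ be the generator of $H^1(\mathfrak S_2)$, and fix a homogeneous basis of $H^*(S)$. By Steenrod's computation \cite{SE}, $H^*_{\mathfrak S_2}(S\times S)$ has a basis consisting of:
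\begin{itemize}
\item the transfers of $x\otimes y$, for unordered pairs of distinct basis elements;
\item the classes $\omega^jP(x)$, where $j\ge0$, $x$ is a basis element, and $\deg P(x)=2\deg x$.
\end{itemize}
On the diagonal the transfers vanish, and $P(x)$ restricts to $\sum_i\omega^{\deg x-i}\Sq^ix$.

The Gysin map $H^0_{\mathfrak S_2}(\Delta)\to H^d_{\mathfrak S_2}(S\times S)$ is injective, because the equivariant Euler class of $\Delta$ is $\omega^d+\cdots$. Hence
\begin{equation}\label{conf}
H^k(\Conf S)=H^k_{\mathfrak S_2}(S\times S)\qquad\text{for }k<d.
\end{equation}

Now let $S$ be $X$, or the complement of a finite set in $X$. Let $i:E=\PP_\CC(TS)\to S^{[2]}$ be the exceptional divisor, and $e\in H^2(E)$ the tautological class. We regard $H^*(S)$ as a subring of $H^*(E)$. There is an exact sequence
\begin{equation}\label{residue}
\cdots\to H^k(S^{[2]})\to H^k(\Conf S)\xrightarrow{\delta}H^{k-1}(E)\xrightarrow{i_*}H^{k+1}(S^{[2]})\to\cdots.
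\end{equation}
The next lemma is the low-degree part of \cite[Theorem 2.1]{square}. We include the proof in view of Remark \ref{correction}.

\begin{lem}\label{kernel}
The map $i_*$ vanishes on $H^0(E)$ and $H^1(E)$. Its kernel in $H^2(E)$ is spanned by $e$ and the squares $x^2$, $x\in H^1(S)$.
\end{lem}

\begin{proof}
The boundary of a tubular neighborhood of $E$ is the circle bundle $\PP_\RR(TS)\to E$, and $\delta$ is restriction followed by integration over the fibers. The restriction factors through $H^*_{\mathfrak S_2}(\Delta)$, so $\delta$ kills the transfers. The class $\omega$ is nonzero on the fibers, and $\omega^2$ is the pull-back of $e$. For $x\in H^1(S)$, the class $P(x)$ restricts to $\omega x+x^2$. Therefore
$$
\delta\omega=1,\quad \delta\omega^2=0,\quad \delta P(x)=x,\quad \delta\omega^3=e,\quad \delta(\omega P(x))=x^2.
$$
By \eqref{conf}, this determines $\delta$ in degrees at most $3$.
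\end{proof}

Let $s$ be the rank of the squaring map $H^1(X)\to H^2(X)$. It is the number of summands $\ZZ/2$ in $T$. Put
$$
N=\tfrac12\beta_*(\beta_*+3)-2\beta_1.
$$

\begin{prop}\label{complex}
We have $\beta_*(X^{[2]})=N-4s$.
\end{prop}

\begin{proof}
By \eqref{conf}, the first and third Betti numbers of $\Conf X$ are $1+\beta_1$ and $1+2\beta_1+\beta_1\beta_2$. So \eqref{residue} and Lemma \ref{kernel} give
\begin{equation}\label{b3}
\beta_1(X^{[2]})=\beta_1,\qquad \beta_3(X^{[2]})=2\beta_1+\beta_1\beta_2-s.
\end{equation}
Also $\chi(X^{[2]})=\frac12\chi(X)(\chi(X)+3)$, where $\chi(X)=\beta_*-4\beta_1$. It remains to substitute these values into the identity
$\beta_*(X^{[2]})=\chi(X^{[2]})+4\beta_1(X^{[2]})+4\beta_3(X^{[2]})$, which follows from Poincar\'e duality.
\end{proof}

\subsection{The real locus}

Let $\rho$ be the rank of the restriction $H^1(X)\to H^1(F)$.

\begin{prop}\label{real}
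If $X$ is maximal, then $\beta_*(X^{[2]}(\RR))=N-4(r+\rho-1-\beta_1)$.
\end{prop}

\begin{proof}
We use the decomposition of \cite[Section 3]{KR}. The hypersurface $E(\RR)=\PP_\RR(TF)$ cuts $X^{[2]}(\RR)$ into two manifolds with this common boundary, whose interiors are $(X\setminus F)/c$ and $\Conf F$. In particular,
$$
\chi(X^{[2]}(\RR))=\tfrac12\chi(X)+\tfrac12\chi(F)^2-\chi(F).
$$
Consider the Mayer--Vietoris map
$$
\mu:H^1((X\setminus F)/c)\oplus H^1(\Conf F)\to H^1(E(\RR))=H^1(F)\oplus H^0(F)\,\omega.
$$
The corresponding map in degree $0$ is onto, so $H^1(X^{[2]}(\RR))=\ker\mu$.

By \eqref{conf}, the space $H^1(\Conf F)$ has dimension $r+r\beta_1(F)$, and its image is $H^0(F)\,\omega$. The argument for \eqref{conf} also gives $H^1((X\setminus F)/c)=H^1_G(X)$, of dimension $1+\beta_1$. On this summand, $\mu$ is the restriction to $H^1_G(F)=H^1(F)\oplus H^0(F)\,u$, with $u$ replaced by $\omega$. Since $H^1_G(X)\to H^1(X)$ is onto, $\rank\mu=r+\rho$. As $\beta_1(F)=\beta_*-2r$, we get
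$$
\beta_1(X^{[2]}(\RR))=1+\beta_1+r(\beta_*-2r)-\rho.
$$
Now use $\beta_*(X^{[2]}(\RR))=\chi(X^{[2]}(\RR))+4\beta_1(X^{[2]}(\RR))$ and $\chi(F)=4r-\beta_*$.
\end{proof}

\subsection{End of the proof of Theorem \ref{deficiency}}

The inequality $r\geq 1+q+t$ is contained in Lemma \ref{components}. Since $\beta_1=2q+t$, the two propositions give
\begin{equation}\label{raw}
\beta_*(X^{[2]})-\beta_*(X^{[2]}(\RR))=4(r-1-q-t)+4(\rho-s-q).
\end{equation}
Put $H=H_1(X;\ZZ_{(2)})$, and localize $A$ and $A'$ at $2$. By Lemma \ref{loops},
$$
H=A+A',\qquad (1+c_*)H=2A,\qquad A\cap A'\subset H[2]\subset A.
$$
The numbers $\rho$ and $s$ are the dimensions of the images of $A$ and of $H[2]$ in $H/2H$. We have $A\cap 2H=2A+(A\cap2A')\subset 2A+H[2]$, and therefore
$$
\rho-s=\dim A/(2A+H[2])=\dim 2A/4A=\dim\bigl((1+c_*)H\otimes\FF_2\bigr).
$$
The module $(1+c_*)H=2A$ has rank $q$, and its torsion is $2(A\cap T)=(1+c_*)T$. So $\rho-s-q=\dim((1+c_*)T\otimes\FF_2)$, and \eqref{raw} is the required formula. \qed

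\begin{rmk}\label{correction}
For an Enriques surface, $\beta_1=1$, $\beta_2=12$ and $s=1$. So $\beta_3(X^{[2]})=13$ by \eqref{b3}, and $\beta_*(X^{[2]})=146$. The table in \cite[Example 2.5]{square} has $\beta_3=15$ and total $154$, and this total is used in \cite[Section 7.1.6]{KR}. The discrepancy is the sign of the contribution of $\Sq^1$. By \eqref{residue}, a larger kernel of $i_*$ makes the cohomology of $X^{[2]}$ smaller, so Theorem 2.1 of \cite{square} also gives $146$.

If $X$ is maximal and $r=2$, Proposition \ref{real} gives $\beta_*(X^{[2]}(\RR))=150-4\rho\ge146$. Hence $X^{[2]}$ is maximal.
\end{rmk}

\section{Proof of Theorem \ref{main}: necessity}

We prove 1) $\Rightarrow$ 3). Assume that $X^{[n]}$ is maximal for some $n\ge2$, and let $Z\subset X^{[n]}\times X$ be the universal subscheme. For $n=2$, the next statement is \cite[Theorem 1.1]{KR}.

\begin{prop}\label{Xmax}
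The surface $X$ is maximal.
\end{prop}

\begin{proof}
Let $\tau:H^k(X)\to H^k(X^{[n]})$ be the correspondence defined by $[Z]$. Adding $n-1$ fixed distinct points gives a map from the complement of these points in $X$ to $X^{[n]}$. For $k>0$, this map pulls $\tau(x)$ back to the restriction of $x$. So $\tau$ is injective for $k=1,2,3$.

The class $[Z]$ is the second Chern class of the universal ideal sheaf, so it has an equivariant lift. Hence $\tau$ commutes with $c^*$ and induces a morphism of Borel spectral sequences. It follows that $G$ acts trivially on $H^*(X)$.

Suppose that $d_k$ is the first nonzero differential for $X$. Then $d_k=u^kD$, where $D$ is a derivation of $H^*(X)$ of degree $1-k$. Since $X^{[n]}$ is formal, $\tau D=0$, so $D$ takes values in $H^0(X)$. Choose $x\in H^{k-1}(X)$ with $Dx=1$. Both $H^2(X)$ and $H^4(X)$ are nonzero, so there is a class $y\ne0$ of positive degree different from $k-1$. Then $Dy=0$, and $D(xy)=y\notin H^0(X)$. This is a contradiction.
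\end{proof}

As in \cite{BFGK}, the second obstruction comes from the action on $H^4(X^{[n]})$. We detect it by Chern classes, so that no integral basis is needed.

\begin{prop}
We have $c^*=-\id$ on $H^2(X;\ZZ_{(2)})$.
\end{prop}

\begin{proof}
Put $H=H^2(X;\ZZ)$. Let $\alpha\in H$ be invariant, and let $L$ be the topological line bundle with $c_1(L)=\alpha$. The correspondence $\xi\mapsto\xi^{[n]}$ from $K^0(X)$ to $K^0(X^{[n]})$ defined by $\cO_Z$ commutes with the involution $\xi\mapsto\overline{c^*\xi}$. This involution takes $L$ to $L^{-1}$. As $c^*$ is trivial on $H^*(X^{[n]})$, the classes $(L-1)^{[n]}$ and $(L^{-1}-1)^{[n]}$ have the same mod $2$ Chern classes.

Let $S$ be the complement of $n-1$ points in $X$. Map $S^{[2]}$ to $X^{[n]}$ by adding $n-2$ of these points. The universal family over $S^{[2]}$ is the double cover $\pi:\Bl_\Delta(S\times S)\to S^{[2]}$. So $(L-1)^{[n]}$ pulls back to $v=\pi_!((L-1)\boxtimes1)$, and $c_1(v)=\pi_*(\alpha\otimes1)$.

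Since $S$ has the homotopy type of a $3$-complex, $(L-1)^2=0$ on $S$. Thus $(L^{-1}-1)^{[n]}$ pulls back to $-v$. Modulo $2$, the equality $c_2(v)=c_2(-v)$ says that $c_1(v)^2=0$.

The virtual normal bundle of $\pi$ is complex, and its first Chern class is the ramification divisor $R$, which $\pi$ maps isomorphically onto $E$. Also $\alpha^2=0$ on $S$. So Wu's formula for the proper map $\pi$ gives
$$
0=\Sq^2\pi_*(\alpha\otimes1)=\pi_*\bigl(\alpha^2\otimes1+R\cdot(\alpha\otimes1)\bigr)=i_*\alpha .
$$
By Lemma \ref{kernel}, $\alpha\equiv x^2 \pmod 2$ on $S$ for some $x\in H^1(S)$. The same holds on $X$, as $H^k(X)=H^k(S)$ for $k\le2$. Since $x^2$ is the reduction of the integral Bockstein of $x$, we get $\alpha\in H[2]+2H$.

Let $H_-\subset H$ be the subgroup of anti-invariant classes. Lemma \ref{integral}.2) now gives $H=H_-+2H$, so $H_-$ has finite odd index in $H$.
\end{proof}

\section{Proof of Theorem \ref{mapping}}

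In this section $X$ satisfies condition 3), and hence condition 4). Fix a point $o\in F$. We shall show that the Pontryagin ring $H_*(B)$ is generated by classes which come from formal spaces.

\subsection{Real $K$-theory of the surface}

Let $KR$ be the ring $G$-spectrum of Atiyah's Real $K$-theory \cite{atiyah,dugger}. Its underlying spectrum is $KU$, its zeroth space is $\ZZ\times BU$ with complex conjugation, and $\Sigma^{1+\sigma}KR\simeq KR$. The tangent bundle of $X$ is Real. So duality and the Thom isomorphism identify the $KR$-module
$$
\cK=KR\wedge X_+
$$
with the function spectrum from $X_+$ to $KR$. Thus $B$ is the identity component of $\Omega^\infty\cK$, and its addition is a $G$-map. We identify $K_*(X)$ with $K^{-*}(X)$, and likewise for $KR$.

For $V\in\{0,1,\sigma\}$ there are a restriction $\res:KR_V(X)\to K_{\dim V}(X)$ and a transfer $\tr_V$ in the opposite direction. We use three standard facts about them.
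\begin{itemize}
\item[(K1)] $\tr_V\circ\res=2$, since the transfer of $1$ is $2\in KR_0(\mathrm{pt})=\ZZ$.
\item[(K2)] $\tr_\sigma$ vanishes on the image of $KR_1(X)$, by the exact sequence of the cofibration $G_+\to S^0\to S^\sigma$.
\item[(K3)] $\res\circ\tr_1=1+c_*$ on the classes of loops in $X$.
\end{itemize}

The Atiyah--Hirzebruch spectral sequence for $K^*(X)$ degenerates. So $K^0(X)$ is generated by line bundles and the point class, and there is an exact sequence
\begin{equation}\label{K1}
0\to H_1(X;\ZZ)\to K_1(X)\to H^1(X;\ZZ)\to0 .
\end{equation}
The leading terms give isomorphisms
\begin{equation}\label{tors}
\Tors K^0(X)\cong\Tors H^2(X;\ZZ),\qquad \Tors K^1(X)\cong\Tors H^3(X;\ZZ).
\end{equation}
The first is $c_1$. Its inverse takes $c_1(L)$ to $L-1$, since $(L-1)^2=0$ when $c_1(L)$ is torsion.

By a \emph{basis} of a finitely generated abelian group we mean generators for the summands in a decomposition into cyclic groups of infinite or prime power order.

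\begin{prop}\label{lifts}
\begin{itemize}
\item[1)] The image of $KR_0(X)$ generates $K_0(X)/2$. The images of $KR_1(X)$ and $KR_\sigma(X)$ together generate $K_1(X)/2$.
\item[2)] The groups $K_0(X)$ and $K_1(X)$ have bases with the following property. Each basis element of order $m=2^k\ge4$ lifts to an element killed by $m$ in $KR_0(X)$ or $KR_\sigma(X)$, respectively.
\end{itemize}
\end{prop}

\begin{proof}
Topological Real line bundles are classified by $H^2_G(X;\ZZ(1))$ \cite{kahn}. By Lemma \ref{integral}, a line bundle with anti-invariant $c_1$ is therefore Real. Such classes have odd index in $H^2(X;\ZZ)$, and the class of the point $o$ is Real. This proves 1) for $K_0$.

For $K_1$ we use \eqref{K1}. The subgroup $A$ lifts to $KR_1(X)$, the subgroup $A'$ lifts to $KR_\sigma(X)$, and $A+A'$ has odd index in $H_1(X;\ZZ)$. The group $H^1(X;\ZZ)$ is generated by invariant and anti-invariant classes. Represent such a class by a closed $1$-form of the same parity, and integrate the form from $o$. This gives a $G$-map to $S^1$ or $S^\sigma$, hence an element of $KR^1(X)=KR_\sigma(X)$ or of $KR^\sigma(X)=KR_1(X)$ lifting the class. This proves 1).

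For 2) it suffices to treat the $2$-primary torsion subgroups. In $K_0(X)$ any basis works. Let $L-1$ have order $m=2^k\ge4$. By Lemma \ref{integral}.1), $L$ has a Real structure for which $L^m$ is trivial. Put $\xi=L-1\in KR^0(X)$. By (K1), $2\xi^2=\tr_0\res(\xi^2)=0$. A generic Real section of $L^{\oplus3}$ has no zeros, since $\dim F<3$ and $\dim_\RR X<6$. Its Koszul complex shows that $\xi^3=0$. As $\binom m2$ is even,
$$
0=(1+\xi)^m-1=m\xi+\tbinom m2\xi^2=m\xi .
$$

The $2$-primary torsion of $K_1(X)$ is $T$. By Lemma \ref{loops}, each $z\in T$ can be written as $a+a'$ with $a\in A$ and $a'\in A'$. Since $c_*z=-z$, we have $2a=0$. Start with any basis of $T$. Define an endomorphism $\varphi$ of $T$ by sending each basis element $z$ of order at least $4$ to such an $a$, and the other basis elements to $0$. Then $\varphi(T)\subset T[2]\subset\ker\varphi$, so $1-\varphi$ is an automorphism. It produces a basis whose elements of order at least $4$ lie in $A'$.

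Let $z$ be such an element, of order $m$, and let $\tilde z\in KR_\sigma(X)$ be a lift. By (K1), $m\tilde z=\tr_\sigma(\frac m2z)$. The element $\frac m2z$ has order $2$, so it lifts to $KR_1(X)$ by Lemma \ref{loops} and (K3). By (K2), $m\tilde z=0$.
\end{proof}

Part 2) makes no claim about summands of order $2$. They will be treated by a different argument.

\subsection{The spaces of mod $m$ $K$-theory}

Let $m\ge2$ be a power of $2$. Let $Q_m$ be the identity component of $\Omega^\infty(KR/m)$, and let $P_m=\Omega^\infty(\Sigma^{-1}KR/m)$. These are connected $G$-spaces, and there are fiber sequences of infinite loop spaces
$$
BU\xrightarrow{m}BU\to Q_m\xrightarrow{\partial}SU,\qquad\quad
U\to P_m\xrightarrow{\partial}BU\xrightarrow{m}BU .
$$
Let $\iota:\CP\to BU$ classify $\cO(1)-1$, and let $C_m$ be the mapping cone of $m\circ\iota$. The composite $BU\xrightarrow{m}BU\to Q_m$ has a canonical equivariant null-homotopy, which defines a $G$-map $C_m\to Q_m$.

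Let $\nu_j\in H^{2j}(BU)$ be the Newton classes. Let $x_j\in H^{2j+1}(U)$ be the cohomology suspension of $c_{j+1}$. The $x_j$, $j\ge0$, are exterior generators of $H^*(U)$ and span its primitive elements. Put $h=c_1(\cO(1))$. For a class $\kappa$ of rank zero in $K^0$, respectively for $\kappa$ in $K^1$, we have
\begin{equation}\label{twist}
\begin{aligned}
\nu_j(\kappa\boxtimes\cO(1))&=\sum_{i\ge1}\tbinom ji\,\nu_i(\kappa)\,h^{j-i},\\
x_j(\kappa\boxtimes\cO(1))&=\sum_{i\ge0}\tbinom ji\,x_i(\kappa)\,h^{j-i}.
\end{aligned}
\end{equation}
Indeed, the universal cases are torsion free, and there the integral classes $\nu_j$ and $\pm x_j$ are $j!$ times components of the Chern character.

\begin{lem}\label{Q}
The space $C_m$ is formal. A primitive class in $H^*(Q_m)$ which vanishes on $C_m$ is zero. A nonzero homogeneous primitive class which vanishes on $BU$ equals $\partial^*x_j$ for some $j$ not divisible by $m$.
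\end{lem}

\begin{proof}
We have $(m\iota)^*c_i=\binom mih^i$, both in ordinary and in equivariant cohomology. So a polynomial in the $c_i$ which vanishes on $\CP$ does so equivariantly. Hence the even classes of $C_m$ lift. The odd classes come from $\Sigma\CP$, and so they lift too.

Recall that $H_*(BU)=\FF_2[b_1,b_2,\dots]$ and $H_*(SU)=\Lambda(y_1,y_2,\dots)$. Here $b_j$ comes from $H_{2j}(\CP)$ under $\iota$, and $y_j$ comes from $H_{2j+1}(\Sigma\CP)$ under the adjoint of $\iota$. The homology Serre spectral sequence of $BU\to Q_m\to SU$ is multiplicative. In it $y_j$ transgresses to $m_*b_j$, the component of degree $2j$ of $(1+b_1+b_2+\cdots)^m$. This component is $b_{j/m}^m$ if $m\mid j$, and zero otherwise. The $b_i^m$ form a regular sequence, so
$$
E^\infty=\FF_2[b_1,b_2,\dots]/(b_1^m,b_2^m,\dots)\otimes\Lambda(y_j: m\nmid j).
$$
Thus the ring $H_*(Q_m)$ is generated by the image of $H_*(BU)$ together with any classes $\hat y_j$, $m\nmid j$, such that $\partial_*\hat y_j=y_j$.

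The map $C_m\to Q_m$ covers $\Sigma\CP\to SU$, so the $\hat y_j$ can be chosen in the image of $H_*(C_m)$. A primitive class is determined by its values on ring generators, and $\langle\partial^*x_j,\hat y_j\rangle=1$. Both remaining claims follow.
\end{proof}

\begin{lem}\label{P}
The space $P_m$ is formal. A nonzero homogeneous primitive class in $H^*(P_2)$ which vanishes on $U$ equals $\partial^*\nu_j$ for some odd $j$.
\end{lem}

\begin{proof}
In the cohomology Serre spectral sequence of $U\to P_m\to BU$, the class $x_{j-1}$ transgresses to $m^*c_j$. This is $c_{j/m}^m$ if $m\mid j$, and zero otherwise. As before,
$$
E_\infty=\Gamma\otimes\Lambda(x_{j-1}:m\nmid j),\qquad
\Gamma=\partial^*H^*(BU)=\FF_2[c_1,c_2,\dots]/(c_1^m,c_2^m,\dots).
$$
So $H^*(P_m)$ is generated by the $c_i$ together with any classes which restrict to the $x_{j-1}$, $m\nmid j$, on $U$.

The $c_i$ lift to equivariant cohomology. The equivariant null-homotopy of $m\circ\partial$ pulls $c_j$ back to a class in the relative group $H^{2j}_G(BU,P_m)$ of the map $\partial$. Its image in $H^{2j}_G(BU)$ is $m^*c_j$, which vanishes for $m\nmid j$ by the Whitney formula. For such $j$, the relative class is therefore the coboundary of a class in $H_G^{2j-1}(P_m)$. By the definition of the suspension, this class restricts to $x_{j-1}\in H^*(U)$. So $P_m$ is formal.

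The spectral sequence also shows that the quotient of $H^*(P_2)$ by the Hopf subalgebra $\Gamma$ embeds in $H^*(U)$. Taking primitives is left exact \cite[Section 3]{MM}, so a primitive class which vanishes on $U$ lies in $\Gamma=\Lambda(c_1,c_2,\dots)$. All squares of positive degree vanish in $\Gamma$, so its nonzero primitives are indecomposable \cite[Section 4]{MM}. There is thus at most one in degree $2j$, and it has the form $c_j+\text{decomposables}$.

For odd $j$, the class $\nu_j$ has this form. For $j=2i$ there is no such primitive: the term $c_i\otimes c_i$ occurs in the coproduct of $c_{2i}$, but not in that of a product of two or more distinct generators.
\end{proof}

\subsection{End of the proof of Theorem \ref{mapping}}

Let $\{e_a\}$ be the union of the two bases given by Proposition \ref{lifts}.2). Let $i_a\in\{0,-1\}$ be the degree of $e_a$ and $m_a$ its order. For infinite order, read $KU/m_a$ as $KU$. Each $e_a$ extends to a $KU$-module map $\Sigma^{i_a}KU/m_a\to\cK$. When $m_a=2^k\ge4$, Proposition \ref{lifts} allows us to choose it as the underlying map of a $KR$-module map $\Sigma^{i_a}KR/m_a\to\cK$. The sum
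\begin{equation}\label{split}
\bigvee_a\Sigma^{i_a}KU/m_a\longrightarrow KU\wedge X_+
\end{equation}
is an isomorphism on homotopy groups.

We obtain a non-equivariant equivalence of $H$-spaces $B\simeq\prod_aB_a$. Each factor is $BU$, $U$, $Q_m$ or $P_m$, or is $\FF_2$-acyclic (when $m_a$ is odd). For the factors $Q_m$ and $P_m$ with $m\ge4$, the inclusion into $B$ is a $G$-map.

By a \emph{test map} we mean a $G$-map from a connected formal space to $B$.

\begin{prop}\label{detect}
A homogeneous primitive class $\theta\in H^*(B)$ whose pull-back under every test map vanishes is zero.
\end{prop}

\begin{proof}
Write $\theta=\sum\theta_a$, with $\theta_a\in H^*(B_a)$ primitive.

\emph{Step 1: the free factors.} An element $\xi$ of $K_0(X)$ or $K_1(X)$ induces a map $\lambda_\xi$ from $BU$ or $U$, respectively, to $B$. We claim that $\lambda_\xi^*\theta=0$. Since $\theta$ is primitive, $\lambda_\xi^*\theta$ is additive in $\xi$. By Proposition \ref{lifts}.1), we may thus assume that $\xi$ lifts to some $KR_V(X)$.

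If $V=0$, then $\lambda_\xi$ is a test map. If $V=1$ or $\sigma$, multiplying the lift by $\cO(1)$ gives a test map $S^V\times\CP\to B$. Non-equivariantly it is $\lambda_\xi\circ g$, where $g:S^1\times\CP\to U$ is the product of a generator of $K^1(S^1)$ with $\cO(1)$. By \eqref{twist}, $g^*x_j\neq0$ for all $j$. So $g^*$ is injective on primitives, and the claim follows.

Taking $\xi=e_a$, we find that $\theta_a=0$ on the factors $BU$ and $U$. On a factor $Q_m$ or $P_m$, the class $\theta_a$ vanishes on the fiber $BU$ or $U$.

\emph{Step 2: the factors with $m\ge4$.} By Lemmas \ref{Q} and \ref{P}, both $C_m\to Q_m\to B$ and $P_m\to B$ are test maps, and it follows that $\theta_a=0$.

\emph{Step 3: the factors with $m=2$.} Let $\partial_a$ be the projection $B\to B_a$ followed by $\partial$. By Step 1 and the same two lemmas, there are an odd $j$ and coefficients $\epsilon_a\in\FF_2$ such that
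$$
\theta=\sum_{B_a=P_2}\epsilon_a\,\partial_a^*\nu_j\qquad\text{or}\qquad\theta=\sum_{B_a=Q_2}\epsilon_a\,\partial_a^*x_j .
$$
The map $\partial_a$ comes from the $KU$-module map
$$
KU\wedge X_+\to\Sigma^{i_a}KU/2\to\Sigma^{i_a+1}KU,
$$
that is, from a class $\kappa_a\in K^{i_a+1}(X)$. Dualizing \eqref{split}, we see that the $\kappa_a$ have order $2$ and form part of a basis of $K^*(X)$. Now apply \eqref{tors}. For the factors $P_2$, the classes $\nu_1(\kappa_a)$ are linearly independent in $H^2(X)$. For the factors $Q_2$, the classes $x_1(\kappa_a)$ are linearly independent in $H^3(X)$.

Take the reduced Hurewicz map $X\to\Omega^\infty\cK$, $x\mapsto[x]-[o]$, and multiply it by $\cO(1)$. This gives a $G$-map $\psi:X\times\CP\to B$. It is a test map because $X$ is maximal. By $KU$-linearity, $\partial_a\circ\psi$ represents $\kappa_a\boxtimes\cO(1)$. Since $j$ is odd, \eqref{twist} shows that the coefficient of $h^{j-1}$ in $\psi^*\theta$ is $\sum\epsilon_a\nu_1(\kappa_a)$ or $\sum\epsilon_ax_1(\kappa_a)$. As $\psi^*\theta=0$, all the $\epsilon_a$ vanish.
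\end{proof}

The primitives of $H^*(B)$ are dual to the indecomposables of $H_*(B)$. So Proposition \ref{detect} says that the images of the test maps generate the ring $H_*(B)$. Given finitely many test maps $Y_i\to B$, their sum $\prod Y_i\to B$ is again a test map. Hence the images of the test maps span $H_*(B)$. By Lemma \ref{formal}.2), $B$ is formal. \qed

\section{End of the proof of Theorem \ref{main} and proof of Corollaries \ref{pg}, \ref{enriques}}

\begin{prop}\label{diagonal}
Suppose that $X$ satisfies condition 3). Let $M$ be a real nonsingular projective variety of dimension $d$. Let $\xi\in KR^0(M\times X)$ restrict to the same class $v\in K^0(X)$ over every point of $M$. Assume that the class of the diagonal in $H^{2d}(M\times M)$ is
\begin{equation}\label{diag}
[\Delta]=c_d\bigl(-p_!(\xi_1^\vee\cdot\xi_2)\bigr),
\end{equation}
where $p:M\times M\times X\to M\times M$ is the projection and $\xi_1,\xi_2$ are the two pull-backs of $\xi$. Then $M$ is maximal.
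\end{prop}

\begin{proof}
Since $\xi$ is Real, $c_1(v)$ is anti-invariant, and so it is the class of a Real line bundle. The class $v$ is an integral combination of this bundle, of $1$, and of $[o]$. So $v$ lifts to some $\tilde v\in KR^0(X)$, and $\xi-\tilde v$ defines a $G$-map $f:M\to B$.

The class $\xi_1$ is pulled back along $f$ in the first factor, and $p_!$ commutes with this base change. By \eqref{diag} and the K\"unneth formula over $\FF_2$,
$$
[\Delta]=\sum_k f^*a_k\otimes a_k',\qquad a_k\in H^*(B),\quad a_k'\in H^*(M).
$$
The diagonal acts as the identity, so $y=\sum_k\langle y\,a_k',[M]\rangle f^*a_k$ for every $y\in H^*(M)$. Thus $f^*$ is onto. By Theorem \ref{mapping} and Lemma \ref{formal}.1), $M$ is maximal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have proved 1) $\Rightarrow$ 3) and 3) $\Leftrightarrow$ 4), and 2) $\Rightarrow$ 1) is trivial. For 3) $\Rightarrow$ 2) we use a theorem of A.~Gholampour and R.~Thomas \cite{GT}, in the form given in \cite[Corollary 2.2 and the discussion after it]{totaro}. For every nonsingular projective surface $X$, it states that
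$$
[\Delta]=c_{2n}\bigl(R\mathcal Hom_p(\mathcal I_1,\mathcal I_2)[1]\bigr)
$$
in the integral Chow group of $X^{[n]}\times X^{[n]}$, where $\mathcal I$ is the universal ideal sheaf. Algebraic and topological push-forwards in $K$-theory agree, so \eqref{diag} holds for $\xi=[\mathcal I]$. This class is Real because $\mathcal I$ is defined over $\RR$. So Proposition \ref{diagonal} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pg}]
As $c^*$ interchanges $H^{2,0}$ and $H^{0,2}$, it has a nonzero invariant vector in $H^2(X;\CC)$. So condition 3) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{enriques}]
Here $q=0$ and $T=\ZZ/2$. So condition 4) says that $X$ is maximal and $r=2$. By the classification in \cite{DIK}, there is a real Enriques surface whose real locus is the disjoint union of $\RR\PP^2$ and the connected sum of $11$ copies of $\RR\PP^2$. For this surface $r=2$ and $\beta_*(F)=3+13=16=\beta_*$.
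\end{proof}

\section{Examples and applications}

\subsection{Torsion of higher order}

The following examples show that the case $m\ge4$ of the proof does occur.

\begin{prop}
For every $m=2^k\ge 2$ there is a real projective surface such that $T$ is a nonzero sum of copies of $\ZZ/m$ and all $X^{[n]}$ are maximal.
\end{prop}

\begin{proof}
Let $d\ge4$ be a multiple of $m$, and let $f$ be a real polynomial of degree $d$ with $d$ distinct real roots. Let $C$ be the nonsingular projective model of $w^m=f(x)$, and let $C'=\CC^*/2^{\ZZ}$, with coordinate $z$. Give both curves the standard conjugation. The group $\mu_m$ acts freely on $C'\times C$ by $(z,x,w)\mapsto(\zeta z,x,\zeta w)$. Put $X=(C'\times C)/\mu_m$.

The surface $X$ is a $C$-bundle over the elliptic curve $C'/\mu_m$, and each root of $f$ gives a section. So $H_1(X;\ZZ)=\ZZ^2\oplus H_1(C;\ZZ)_{\mu_m}$. As $\mu_m$ has a fixed point on $C$, the abelianized fundamental group of the orbifold $C/\mu_m$ is $H_1(C;\ZZ)_{\mu_m}\oplus\mu_m$. This group is $(\ZZ/m)^{d-1}$. It is generated by small loops around the roots of $f$, and conjugation reverses these loops. Hence $q=1$, $T\cong(\ZZ/m)^{d-2}$, and $c_*=-\id$ on $T$. Since $\chi(X)=0$, we have $b_2=2$ and $\beta_*=4d$.

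The curve $C'/\mu_m$ has two real circles, $z^m>0$ and $z^m<0$. Over them $X(\RR)$ is a trivial bundle, whose fibers are the real loci of $w^m=f(x)$ and of $w^m=-f(x)$, respectively. Each of these consists of $d/2$ circles. So $X(\RR)$ is a union of $d$ tori. Thus $X$ is maximal and $r=d=1+q+t$, and Theorem \ref{main} applies.
\end{proof}

\begin{rmk}
The requirement $c_*=-\id$ on $T$ is automatic for a maximal surface with $2T=0$. We do not know whether, for projective surfaces, it always follows from the other two requirements in condition 4).
\end{rmk}

\subsection{Moduli spaces of sheaves}

Fu \cite{fu} proved maximality for moduli spaces of sheaves on the plane and on certain Poisson surfaces. Proposition \ref{diagonal} gives a statement which allows torsion.

\begin{cor}\label{sheaves}
Suppose that $X^{[2]}$ is maximal. Let $M$ be the moduli space of stable sheaves on $X$ with a fixed class in $K^0(X)$. Assume that $M$ is nonempty and projective, and that it is defined over $\RR$ together with a universal sheaf. If $\Ext^2(\mathcal E,\mathcal E')=0$ for all $\mathcal E,\mathcal E'\in M$, then $M$ is maximal. This vanishing holds for sheaves of odd rank on an Enriques surface.
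\end{cor}

\begin{proof}
The vanishing implies that $M$ is nonsingular. By \cite{ES,beau}, it also implies that the universal sheaf satisfies \eqref{diag}. So Theorem \ref{main} and Proposition \ref{diagonal} apply.

On an Enriques surface, $\Ext^2(\mathcal E,\mathcal E')$ is dual to $\Hom(\mathcal E',\mathcal E\otimes K_X)$. These two sheaves are stable and have the same Hilbert polynomial. In odd rank their first Chern classes differ by $K_X\neq0$, so there is no nonzero map between them.
\end{proof}

\end{document}
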